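\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newcommand{\Input}{\item[\textbf{Input:}]}
\newcommand{\Output}{\item[\textbf{Output:}]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bemph}[1]{\textbf{\boldmath #1}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\mstsp}{\ensuremath{\Delta\textrm{-STSP}}}
\newcommand{\gastsp}{\ensuremath{\Delta(\gamma)\textrm{-STSP}}}

\title{A Simple Analysis of Tree Doubling for
Multi-Criteria~Traveling~Salesman~Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We revisit the symmetric traveling salesman problem with several objective
  functions that satisfy the $\gamma$-triangle inequality. Manthey and Ram
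  proved that tree doubling approximates its Pareto curves within a factor of
  $\min\{1+\gamma, \frac{2\gamma^2}{2\gamma^2-2\gamma+1}\} + \varepsilon$, with
  a separate analysis for each term of the minimum. We replace both analyses by
  one short induction that deletes a leaf of the tree. It gives the ratio
  $3 - \frac 1\gamma + \varepsilon$, which is never larger than theirs and is
  smaller for all $\frac 12 < \gamma < 1$.

  A few more lines show that tree doubling also achieves
  $\frac{2\gamma^3+2\gamma^2}{3\gamma^2-2\gamma+1} + \varepsilon$, the ratio
  that Manthey and Ram obtained with a randomized version of Christofides'
  algorithm. Hence this ratio requires neither matchings nor randomness.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

A courier who plans a round trip may care about driving time, fuel, and tolls,
and the quickest trip need not be the cheapest one. What helps the courier is a
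list of trips that covers all reasonable trade-offs. Such a list is called a
\emph{Pareto curve}. For the \emph{traveling salesman problem} (TSP), Pareto
curves can be exponentially large and are hard to compute, so one asks for a
short list that covers every trade-off up to a small factor.

Manthey and Ram~\cite{MR} gave the first such algorithms for the metric TSP.
Their deterministic algorithm is easy to describe: compute a suitable list of
spanning trees, and turn each of them into a Hamiltonian cycle by doubling its
edges and taking shortcuts. The purpose of this paper is to give it an equally
easy analysis.

\subsection{Preliminaries}
\label{ssec:prelim}

\paragraph{Graphs and Tours.}

Throughout, $G=(V,E)$ is a complete undirected graph on $n \geq 3$ vertices, and
$uv$ denotes the edge between $u$ and $v$. Edge weights $w: E \to \nat$ are
extended to trees and cycles by summation; zero weights are allowed. Given
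$\gamma \in [\frac 12, 1]$, we say that $w$ satisfies the
\bemph{$\gamma$-triangle inequality} if
\[
  w(vx) \leq \gamma \cdot \bigl(w(uv) + w(ux)\bigr)
  \qquad \text{for all distinct } u,v,x \in V.
\]
The TSP with such weights is called \bemph{\gastsp}. The case $\gamma = 1$ is
the metric TSP, or \bemph{\mstsp}.

Let $T$ be a tree in $G$ with at least two vertices. Double its edges, take any
Eulerian cycle $W$ of the resulting multigraph, and mark one occurrence in $W$
of each vertex of $T$. Skipping all unmarked occurrences leaves a cycle through
the vertices of $T$, which we call a \bemph{tour of $T$}. If $T$ is a single
edge $e$, its tour runs along $e$ and back and has weight $2w(e)$. The usual
rule is to mark first occurrences, but our results hold for every choice of $W$
and of the marks.

\paragraph{Multi-Criteria Optimization.}

An instance of multi-criteria \gastsp\ has a fixed number $k$ of weight
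functions $w_1, \ldots, w_k$, each of which satisfies the $\gamma$-triangle
inequality. A set $\mathcal P$ of feasible solutions (Hamiltonian cycles or
spanning trees, depending on the problem) is a
\bemph{$\beta$-approximate Pareto curve} if each feasible solution $Z$ has a
counterpart $Y \in \mathcal P$ such that $w_i(Y) \leq \beta \cdot w_i(Z)$ for
$i = 1, \ldots, k$.

\subsection{Previous Results}

For one criterion, Rosenkrantz et al.~\cite{RSL} analyzed tree doubling and
several insertion heuristics for \mstsp. Andreae and Bandelt~\cite{AB} studied
tree doubling under parametrized triangle inequalities. B\"ockenhauer et
al.~\cite{BHKSU} gave approximation algorithms for \gastsp, whose ratios were
recently improved by Liu et al.~\cite{LSZ}. Closest to our subject, Bil\`o et
al.~\cite{BFP} refined tree doubling to a $2\gamma$-approximation for one
criterion and showed that the unrefined algorithm does not achieve this ratio.

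For several criteria, the minimum spanning tree is replaced by an approximate
Pareto curve of trees.

\begin{theorem}[Papadimitriou and Yannakakis~\cite{PY}]
\label{thm:py}
  Let $k$ be fixed. Given a connected graph, $k$ nonnegative integer edge weight
  functions, and $\varepsilon > 0$, a $(1+\varepsilon)$-approximate Pareto curve
  of spanning trees can be computed deterministically in time polynomial in the
  input size and $1/\varepsilon$.
\end{theorem}

With this subroutine, Manthey and Ram~\cite[Theorem~2.2]{MR} proved that tree
doubling achieves the ratio
$\min\{1+\gamma, \frac{2\gamma^2}{2\gamma^2-2\gamma+1}\} + \varepsilon$ for
multi-criteria \gastsp. The first term comes from the fact that a Hamiltonian
cycle cannot keep both copies of a tree edge. The second term comes from another
argument, valid for $\gamma < 1$, which counts shortcuts, bounds the quotient of
the largest and the smallest edge weight, and balances two estimates over an
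auxiliary parameter. By adding approximate Pareto curves of matchings, they also
obtained a randomized algorithm with ratio
$\frac{2\gamma^3+2\gamma^2}{3\gamma^2-2\gamma+1} +
\varepsilon$~\cite[Theorem~2.4]{MR}. Their paper contains further algorithms
based on cycle covers, which we do not treat here. Later, Gla{\ss}er et
al.~\cite{GRW} found a deterministic $2$-approximation for two-criteria \mstsp.

\subsection{Our Results}

We prove the tree doubling theorem of Manthey and Ram for the same algorithm,
for every fixed $k$, and for all $\gamma \in [\frac 12, 1]$, with the better
ratio $3 - \frac 1\gamma + \varepsilon$ (Section~\ref{ssec:tree}). The proof
rests on one observation: every tour of a tree visits some leaf directly before
or after its parent. Deleting that leaf changes both the tree and the tour
within a single triangle, so only one triangle has to be estimated. There is no
need for extreme edge weights, for balancing two estimates, or for a separate
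treatment of $\gamma = 1$.

Charging the insertion of a vertex to a tree edge is an idea from the analysis
of nearest insertion by Rosenkrantz et al.~\cite{RSL}. We apply it to arbitrary
tours of arbitrary trees and combine it with an inequality of B\"ockenhauer et
al.~\cite{BHKSU}, which we prove below. The only result used without proof is
Theorem~\ref{thm:py}. It supplies the first line of the algorithm, exactly as
in~\cite{MR}, and involves neither tours nor $\gamma$.

In Section~\ref{ssec:chris}, we use the same induction to show that tree
doubling achieves, deterministically, the ratio of the matching-based
randomized algorithm of~\cite{MR}.

%%%%%%%%%%%%%%%%%%%%
\section{Metric TSP}
%%%%%%%%%%%%%%%%%%%%

In this section, $w$ is any weight function that satisfies the $\gamma$-triangle
inequality, and
\[
  q = \frac{1-\gamma}{\gamma} \in [0,1], \qquad \text{so that} \qquad
  2 - q = 3 - \frac 1\gamma .
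\]

\begin{lemma}[B\"ockenhauer et al.~\cite{BHKSU}]
\label{lem:adjacent}
  If the edges $e$ and $f$ share an endpoint, then $q \cdot w(e) \leq w(f)$.
\end{lemma}

\begin{proof}
  We recall the standard argument (cf.~\cite{LSZ}). The case $e = f$ is clear.
  Otherwise, let $g$ be the third side of their triangle. Then
  $w(e) \leq \gamma w(f) + \gamma w(g) \leq
  \gamma w(f) + \gamma^2 (w(e) + w(f))$, that is,
  $(1-\gamma^2) \, w(e) \leq \gamma (1+\gamma) \, w(f)$. Divide by
  $\gamma(1+\gamma)$.
\end{proof}

\subsection{The Tree Doubling Algorithm}
\label{ssec:tree}

Algorithm~\ref{alg:tree} is the algorithm of Manthey and Ram. The following
lemma compares each cycle that it outputs with the tree from which the cycle was
built.

\begin{algorithm}[t]
\begin{algorithmic}[1]
\Input an instance $(G, w_1, \ldots, w_k)$ of multi-criteria \gastsp;
  $\varepsilon > 0$
\Output a set of Hamiltonian cycles of $G$
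\State let $\mathcal T$ be a $(1+\frac \varepsilon 2)$-approximate Pareto curve
  of spanning trees (Theorem~\ref{thm:py})
\ForAll{$T \in \mathcal T$}
\State output a tour of $T$
\EndFor
\end{algorithmic}
\caption{Multi-criteria tree doubling~\cite{MR}.}
\label{alg:tree}
\end{algorithm}

\begin{lemma}
\label{lem:leaf}
  Let $S$ be a tour of a tree $T$, and let $f$ be an edge of $G$ with an
  endpoint $r$ in $T$. Then
  \[
    w(S) \leq (2-q) \cdot w(T) + w(f).
  \]
\end{lemma}

\begin{proof}
  We use induction on the number of vertices of $T$. If $T$ is a single edge
  $e$, then $w(S) = 2w(e) \leq (2-q) \, w(e) + w(f)$ by
  Lemma~\ref{lem:adjacent}.

  Let $T$ have at least three vertices, and let $W$ be the Eulerian cycle that
  defines $S$. Root $T$ at $r$, and let $u$ be the parent of a deepest vertex.
  Then $u$ has degree at least two, and all its children are leaves. The
  vertices just before and just after the marked occurrence of $u$ in $W$ are
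  distinct: a subwalk $y,u,y$ would use up both copies of the tree edge $yu$,
  and $W$ could never reach the other edges at $u$. So one of these two vertices
  is a child $v$ of $u$. Being a leaf, $v$ occurs only once in $W$. Hence $u$
  and $v$ are neighbors on $S$. Let $x \neq u$ be the other neighbor of $v$
  on~$S$.

  Replace the subwalk $u,v,u$ of $W$ by a single marked $u$. This shows that the
  cycle $S_0$ obtained from $S$ by skipping $v$ is a tour of the tree $T - v$,
  which still contains~$r$. By the $\gamma$-triangle inequality,
  \begin{equation}
  \label{eq:step}
    w(S) - w(S_0) = w(uv) + w(vx) - w(ux)
    \leq (1+\gamma) \, w(uv) - (1-\gamma) \, w(ux).
  \end{equation}
  Lemma~\ref{lem:adjacent} gives $w(ux) \geq q \cdot w(uv)$, so the right-hand
  side is at most
  \[
    \bigl(1 + \gamma - (1-\gamma) q\bigr) \, w(uv) = (2-q) \, w(uv).
  \]
  Adding the induction hypothesis $w(S_0) \leq (2-q) \, w(T-v) + w(f)$ proves
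  the claim.
\end{proof}

\begin{theorem}
\label{thm:main}
  Let $\gamma \in [\frac 12, 1]$. The output of Algorithm~\ref{alg:tree} is a
  $(3 - \frac 1\gamma + \varepsilon)$-approximate Pareto curve for
  multi-criteria \gastsp. The algorithm is deterministic, and its running time
  is polynomial in the input size and $1/\varepsilon$.
\end{theorem}

\begin{proof}
  Let $H$ be any Hamiltonian cycle and $f$ any of its edges. As $H - f$ is a
  spanning tree, some $T \in \mathcal T$ satisfies
  $w_i(T) + w_i(f) \leq (1 + \frac \varepsilon 2) \, w_i(H)$ for all $i$. Let
  $S$ be the tour that is output for $T$, and let $\rho = 2-q \in [1,2]$.
  Lemma~\ref{lem:leaf}, applied to each $w_i$, yields
  \begin{equation}
  \label{eq:pareto}
    w_i(S) \leq \rho \cdot \bigl(w_i(T) + w_i(f)\bigr)
    \leq \rho \cdot \bigl(1 + \tfrac \varepsilon 2\bigr) \cdot w_i(H)
    \leq (\rho + \varepsilon) \cdot w_i(H).
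  \end{equation}
  The running time follows from Theorem~\ref{thm:py}, because a tour of a tree
  can be found in linear time.
\end{proof}

The theorem of Manthey and Ram follows at once.

\begin{corollary}[{\cite[Theorem~2.2]{MR}}]
\label{cor:mr}
  Theorem~\ref{thm:main} also holds with the ratio
  $\min\{1+\gamma, \frac{2\gamma^2}{2\gamma^2-2\gamma+1}\} + \varepsilon$. In
  particular, Algorithm~\ref{alg:tree} achieves the ratio $2+\varepsilon$ for
  multi-criteria \mstsp.
\end{corollary}

\begin{proof}
  Both terms are at least $2-q$, since
  \[
    1+\gamma = (2-q) + \gamma q^2 \quad \text{and} \quad
    \frac{2\gamma^2}{2\gamma^2-2\gamma+1} = \frac{2}{1+q^2}
    = (2-q) + \frac{q(1-q)^2}{1+q^2}. \qedhere
  \]
\end{proof}

\subsection{The Randomized Ratio without Matchings}
\label{ssec:chris}

The proof of the tree doubling theorem is complete. To obtain the ratio
of~\cite[Theorem~2.4]{MR} as well, we estimate $w(ux)$ in~\eqref{eq:step} by the
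smallest edge weight $w_{\min}$ of $G$ instead. We then compare $w_{\min}$ with
the other edge weights, as is done in~\cite{BHKSU,MR}.

\begin{theorem}
\label{thm:chris}
  Theorem~\ref{thm:main} also holds with the ratio
  $\frac{2\gamma^3+2\gamma^2}{3\gamma^2-2\gamma+1} + \varepsilon$.
\end{theorem}

\begin{proof}
  Let $S$ be a tour of a spanning tree $T$, and let $f$ be any edge. Delete
  $n-2$ leaves as in the proof of Lemma~\ref{lem:leaf}. The remaining edge $e$
  shares an endpoint with $f$, so its tour has weight
  $2w(e) \leq (1+\gamma) \, w(e) + \gamma \, w(f)$ by Lemma~\ref{lem:adjacent}.
  Adding~\eqref{eq:step} for all deletions gives
  \begin{align}
    w(S) &\leq (1+\gamma) \, w(T) + \gamma \, w(f)
               - (n-2)(1-\gamma) \, w_{\min} \notag \\
         &\leq (1+\gamma) \bigl(w(T) + w(f)\bigr) - n (1-\gamma) \, w_{\min},
         \label{eq:sum}
  \end{align}
  where the second line uses $2(1-\gamma) \, w_{\min} \leq w(f)$.

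  Let $y$ be an endpoint of a lightest edge. Every edge $g$ at $y$ satisfies
  $q \cdot w(g) \leq w_{\min}$ by Lemma~\ref{lem:adjacent}, and every other edge
  forms a triangle with two edges at $y$. Thus
  $q \cdot w(g) \leq 2\gamma \, w_{\min}$ for all $g \in E$. Summing over the
  edges of $S$ and multiplying by $q/2$, we get
  $\frac{q^2}{2} \, w(S) \leq n (1-\gamma) \, w_{\min}$. Together
  with~\eqref{eq:sum}, this shows $w(S) \leq \rho \cdot (w(T) + w(f))$ for
  \[
    \rho = \frac{1+\gamma}{1 + q^2/2}
         = \frac{2\gamma^3+2\gamma^2}{3\gamma^2-2\gamma+1} \leq 2 .
  \]
  Therefore~\eqref{eq:pareto} holds for this value of $\rho$, too.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding Remarks}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Comparing the Approximation Ratios}

Table~\ref{tab:ratios} lists some values of the three bounds for
Algorithm~\ref{alg:tree}. The identities in the proof of Corollary~\ref{cor:mr}
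show that $3 - \frac 1\gamma$ is strictly smaller than the deterministic ratio
of~\cite{MR} whenever $\frac 12 < \gamma < 1$. Theorem~\ref{thm:chris} gains a
little more. For small $\gamma$, the randomized cycle cover algorithm
of~\cite{MR}, whose ratio is
$\frac{1+\gamma}{1+3\gamma-4\gamma^2} + \varepsilon$, still has the better
guarantee.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|} \hline
$\gamma$ & $0.5$ & $0.6$ & $0.7$ & $0.8$ & $0.9$ & $1$ \\ \hline
Corollary~\ref{cor:mr} (deterministic in~\cite{MR})
  & $1$ & $1.385$ & $1.690$ & $1.800$ & $1.900$ & $2$ \\ \hline
Theorem~\ref{thm:main}
  & $1$ & $1.333$ & $1.571$ & $1.750$ & $1.889$ & $2$ \\ \hline
Theorem~\ref{thm:chris} (randomized in~\cite{MR})
  & $1$ & $1.309$ & $1.557$ & $1.745$ & $1.888$ & $2$ \\ \hline
\end{tabular}
\caption{Guarantees for tree doubling, rounded and without the additive
$\varepsilon$.}
\label{tab:ratios}
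\end{table}

\subsection{Open Problems}

We have not determined the exact worst-case ratio of Algorithm~\ref{alg:tree}
for $\frac 12 < \gamma < 1$. A better lower bound on the total weight of the
edges $ux$ in~\eqref{eq:step} would directly improve our estimates. For
$\gamma = 1$, these edges drop out of~\eqref{eq:step}, and our method gives
nothing below $2$. We do not know whether a constant ratio below $2$ can be
achieved for \mstsp\ in all criteria at once.

\end{document}
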